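# On the Exact Capacity of Non-coherent MIMO Channels at Low SNR: Optimal Inputs and Number of Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the capacity-achieving input of the non-coherent Rayleigh block fading MIMO channel at low signal-to-noise ratio (SNR) under an average power constraint. Below an SNR threshold that does not depend on the coherence length $l$, this input is exactly a mixture of unitary space-time modulations, with at most one energy level for each number of active antennas. Capacity is therefore given, with no remainder, by an optimization over finitely many parameters.

We locate the sharp coherence length, of order $\mathsf{SNR}^{-2}\log(1/\mathsf{SNR})$, beyond which unitary space-time modulation on all antennas is exactly optimal. We also determine when additional transmit antennas give no gain at all. For $l=\mathsf{SNR}^{-2\alpha}$, this happens for every $\alpha\le1$ if and only if there are at most five receive antennas. For any number of antennas and $0<\alpha<1$, single-antenna on-off signaling achieves capacity to within $O(\mathsf{SNR}^{1+\alpha+\epsilon})$.

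# 1 Introduction

A wideband link operates at a small SNR per degree of freedom. With $r$ receive antennas, its capacity is $r\mathsf{SNR}$ to first order, whether or not the receiver knows the fading. The cost of not knowing the fading appears in the sublinear term

$$\Delta(\mathsf{SNR})=r\mathsf{SNR}-C(\mathsf{SNR}).$$

Verdú [4] shows that this term is of order $\mathsf{SNR}^2$ for the coherent channel and much larger for the non-coherent one.

Zheng, Tse and Médard [2] connect the two cases for a single antenna by letting the coherence length $l$ grow as the SNR decreases. Ray, Médard and Zheng [1] treat $t$ transmit and $r$ receive antennas. Their main result, Theorem 3 of [1], states that

$$C(\mathsf{SNR})=r\mathsf{SNR}-\frac{r(r+t)}{2t}\mathsf{SNR}^{1+\alpha}+O(\mathsf{SNR}^{1+\alpha+\epsilon})\tag{1}$$

if and only if $l=\frac{t^2}{(r+t)^2}\mathsf{SNR}^{-2(\alpha+\sigma)}$ for some $\sigma\in(0,\epsilon)$. Their scheme sends Gaussian signals from all antennas in a fraction of the blocks. Lozano and Porrat [5] and Gómez-Cuba, Du, Médard and Erkip [6] later obtain achievable rates whose relative gap to the wideband limit is of order $\sqrt{(\log l)/l}$. These works do not identify the optimal input.

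What is known about that input is the following. Marzetta and Hochwald [7] show that it can be taken to be an isotropic unitary matrix multiplied by a random diagonal matrix, whose law is left undetermined. A constant diagonal gives unitary space-time modulation (USTM) [8]. Hassibi and Marzetta [9] compute the output density of USTM, and observe numerically that it performs best with one antenna at low SNR. USTM is asymptotically optimal at high SNR for long enough blocks [10], but not for short ones [11].

For $l=t=r=1$, Abou-Faycal, Trott and Shamai [12] prove that the optimal amplitude is discrete and find numerically that it is on-off at low SNR. See also [13, 16], and [14] for boundedness of the support when $l=1$ and there are several antennas. With a peak constraint and fixed $l$, Srinivasan and Varanasi [15] show that rank-one on-off inputs maximize the leading term of the mutual information.

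In this paper we replace the approximation (1) by exact statements.

- **All coherence lengths (Theorem 1).** For all small enough SNR and every $l\ge1$, the optimal input selects a random number $k$ of antennas and uses USTM on them, with an energy that depends only on $k$.
- **Long coherence (Theorem 2).** USTM on all $t$ antennas is exactly optimal above, and not below, a coherence length asymptotic to $\frac{t^2(r+t-1)}{r(r+t)}\mathsf{SNR}^{-2}\log\mathsf{SNR}^{-2}$. It is also exactly optimal at any fixed SNR once $l$ is large.
- **One antenna (Theorem 3).** We find the sharp boundary of the region in which the capacities with one and with $t$ transmit antennas are equal. The answer changes form between $r=5$ and $r=6$.
- **The range of (1) (Theorem 4).** For $0<\alpha<1$, capacity is given to the precision sought in (1) by a one-parameter formula that does not involve $t$. This confirms the exponent in (1). It also shows that the coefficient in (1) cannot be taken literally, since a factor of order $\sqrt{\log l}$ is missing.

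We start from the Kuhn–Tucker condition, as in [12]. The Kuhn–Tucker function is the sum of a concave logarithmic term and a convex term. The logarithmic term forces each antenna either to be silent or to carry a large energy. Among inputs with the same active antennas, the convex term dominates, and this forces equal energies and a single level.

Random matrices and vectors are written in bold type, $^\dagger$ is the conjugate transpose, and logarithms are natural. The eigenvalues of a positive semidefinite matrix $A$ are $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$, continued by zeros. We write $x^+=\max(x,0)$, and $x\asymp y$ if $x=O(y)$ and $y=O(x)$.

Section 2 gives the model, Section 3 the results, and Section 4 the conclusions. The longer proofs of lemmas are in the appendices.

# 2 Model

Within a coherence block of $l$ symbols,

$$\mathbf Y=\mathbf H\mathbf X+\mathbf W,\qquad E\,\mathrm{tr}\,\mathbf X\mathbf X^\dagger\le l\,\mathsf{SNR}.$$

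Here $\mathbf X$ is $t\times l$, $\mathbf H$ is $r\times t$, and $\mathbf W$ is $r\times l$. The entries of $\mathbf H$ and $\mathbf W$ are i.i.d. $\mathcal{CN}(0,1)$, independent across blocks, and unknown to both terminals. We fix $t$ and $r$, write $C_t=\frac1l\sup I(\mathbf X;\mathbf Y)$, and put $\Delta_t=r\mathsf{SNR}-C_t$. The output law depends on the input only through $\mathbf X^\dagger\mathbf X$. We may therefore replace $t$ by $\min(t,l)$, and we assume $t\le l$.

The *spectrum* $s=(s_1,\dots,s_t)$ of an input $X$ lists the eigenvalues of $XX^\dagger$ in decreasing order. Its *rank* is the number of nonzero entries, and its energy is $|s|=\sum_i s_i$. Functions of $s$ are extended symmetrically to $[0,\infty)^t$. The vector $1_k$ consists of $k$ ones followed by zeros.

Let $\mathbf\Phi$ be the first $t$ rows of a Haar unitary matrix of order $l$. Let $P_s$ be the output law for the input $\mathrm{diag}(\sqrt{s_i})\,\mathbf\Phi$. Its density with respect to the noise law $P_0$ is

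$$\Lambda_s(Y)=\prod_i(1+s_i)^{-r}\;E\exp\mathrm{tr}\big(Y^\dagger Y\,\mathbf\Phi^\dagger B\mathbf\Phi\big),\qquad B=\mathrm{diag}\Big(\frac{s_i}{1+s_i}\Big).\tag{2}$$

For a law $\mu$ on spectra with finite mean energy, put $P_\mu=\int P_s\,d\mu$. Every input whose spectrum has law $\mu$ satisfies

$$I(\mathbf X;\mathbf Y)\le I(\mu):=r\int\sum_i\big(s_i-\log(1+s_i)\big)\,d\mu-D(P_\mu\|P_0),\tag{3}$$

with equality for the isotropic input. Indeed, the first term is $E\,D(P_{\mathbf Y|\mathbf X}\|P_0)$, and averaging over right rotations can only decrease $D(P_{\mathbf Y}\|P_0)$. This is the reduction of [7]. We call $\mu$ *optimal* if it satisfies the power constraint and $I(\mu)=lC_t$.

A *unitary mixture* is a law under which $s=0$ with probability $p_0$ and $s=e_k1_k$ with probability $p_k$, for $1\le k\le t$, where $e_k>0$. We say that rank $k$ is *used* if $p_k>0$.

A sequence of pairs $(\mathsf{SNR},l)$ with $\mathsf{SNR}\to0$ is *regular* if the limits

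$$\alpha=\lim\frac{\log l}{\log\mathsf{SNR}^{-2}},\qquad\tau=\lim\frac{l\,\mathsf{SNR}^2}{\log\mathsf{SNR}^{-2}}\tag{4}$$

exist in $[0,\infty]$. Thus $\tau=0$ if $\alpha<1$, and $\tau=\infty$ if $\alpha>1$. A property holds *eventually* if it holds for all but finitely many terms. To prove this, it suffices to prove it along some subsequence of every subsequence, so we pass to subsequences freely.

Finally, $\mathbf h_1,\mathbf h_2,\dots$ are i.i.d. $\mathcal{CN}(0,I_r)$, $\gamma_i=\|\mathbf h_i\|^2$, and $\mathbf S_k=\sum_{i\le k}\mathbf h_i\mathbf h_i^\dagger$. The letter $c$ denotes positive constants that depend only on $t$ and $r$.

# 3 Capacity of the Non-coherent MIMO channel

## 3.1 Conditions on an optimal input

Given a law $\mu$ and a number $\theta$, define

$$\psi=\log\int\Lambda_s\,d\mu,\qquad F(s)=E_{P_s}\psi,\qquad w(x)=\theta x-r\log(1+x),\qquad K(s)=F(s)-\sum_iw(s_i).$$

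Since $\psi(0)\le\psi(Y)\le\mathrm{tr}\,YY^\dagger$, the functions $F$ and $K$ are finite and continuous. For any other law $\nu$ with finite mean energy, (3) gives

$$I(\nu)-(r-\theta)\int|s|\,d\nu=-\int K\,d\nu-D(P_\nu\|P_\mu).\tag{5}$$

The first lemma is the usual Kuhn–Tucker condition, with a bound on the multiplier that is uniform in $l$.

**Lemma 1** *An optimal law exists.*

*(a) For small $\mathsf{SNR}$ there is a multiplier $\theta>0$, tending to $0$ with $\mathsf{SNR}$ uniformly in $l$, such that every optimal $\mu$ has mean energy $l\,\mathsf{SNR}$ and is supported on the minimizers of its function $K$.*

*(b) At any $\mathsf{SNR}$, suppose that $\mu$ has mean energy $l\,\mathsf{SNR}$ and is supported on the minimizers of $K$ for some $\theta$. Then $\mu$ is optimal, and every optimal law is supported on these minimizers.*

*Proof:* The input laws satisfying the power constraint form a weakly compact set. On this set, $h(\mathbf Y|\mathbf X)=\text{const}+rE\log\det(I+\mathbf X\mathbf X^\dagger)$ and $E\|\mathbf Y\|$ are continuous, by uniform integrability. If $Q$ has density proportional to $e^{-\|Y\|}$, then $h(\mathbf Y)=\text{const}+E\|\mathbf Y\|-D(P_{\mathbf Y}\|Q)$, which is upper semicontinuous. Hence the supremum is attained.

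(a) The function $\Delta_t$ is convex in $\mathsf{SNR}$, vanishes at $0$, and is positive elsewhere by (3). Let $\theta$ be a subgradient, so that

$$0<\theta\le\Delta_t(2\mathsf{SNR})/\mathsf{SNR}.$$

Using independent symbols shows that $C_t$ is at least the capacity for $l=t=1$. The latter is $r\mathsf{SNR}-o(\mathsf{SNR})$, because its capacity per unit cost is $\sup_x r(x-\log(1+x))/x=r$ by [3]. Thus $\theta\to0$ uniformly in $l$.

Once $\theta<r$, an optimal $\mu$ uses all the energy and maximizes the left side of (5). Let $\nu$ be $(1-\epsilon)\mu$ plus a mass $\epsilon$ at $s$. Since $D(P_s\|P_\mu)<\infty$, we have $D(P_\nu\|P_\mu)=o(\epsilon)$. Therefore $K(s)\ge\int K\,d\mu$ for every $s$, which proves (a).

(b) The left side of (5) is at most $-\min K$ for all $\nu$, with equality at $\mu$. Since $I\ge0$, this forces $\theta\le r$. Both claims now follow from (5). □

For $A=ZZ^\dagger$ with $Z\in\mathbb C^{r\times l}$, put $f(A)=E\,\psi(Z+\mathbf W)$. This is well defined, because $\psi$ depends only on singular values, and

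$$F(s)=E\,f\Big(\sum_is_i\mathbf h_i\mathbf h_i^\dagger\Big).\tag{6}$$

We also write

$$\delta=\mu(s\ne0),\qquad L=\log(1/\delta),\qquad\omega(y)=\min(2y,\;y^2/l).$$

**Lemma 2** *For any $\mu$ with $\delta>0$, the function $F$ is symmetric, convex and nondecreasing, and $F(0)=f(0)\le0$. The function $f$ is nondecreasing in each eigenvalue, and*

$$f(A)\le2\log\Big(1+e^{(\omega(\mathrm{tr}A)-L)/2}\Big).\tag{7}$$

*If $0<x_0\le x$ and $0\le y\le\lambda_1(A)$, then*

$$f(A)\ge\log\mu(x_0\le s_1\le x)-rt\log(1+x)+\frac{\omega(y)}6-\frac y{x_0}.\tag{8}$$

*Proof:* See Appendix 1. □

These bounds locate the support of an optimal law. Let $s_*$ be the positive zero of the convex function $w$. Note that $\theta s_*=r\log(1+s_*)\to\infty$ as $\theta\to0$.

**Lemma 3** *For all small enough $\mathsf{SNR}$, uniformly in $l$, an optimal law has bounded support. Let $m$ be the largest value of $s_1$ on it. Every nonzero coordinate of a support point lies in $[s_*,m]$, and*

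$$\omega(m)\le c(L+\theta m),\qquad r\log(1+m)\le\theta m\le c\,m^2/l.\tag{9}$$

*Proof:* If $0<s_i<s_*$, then $w(s_i)<0$, and replacing $s_i$ by zero strictly decreases $K$. So the nonzero coordinates of support points are at least $s_*$. In particular they satisfy $r\log(1+s_i)\le\theta s_i$.

Let $s$ be a support point with $s_1=x>0$. From $K(s)\le K(0)\le0$ we get $F(s)\le t\theta x$. Insert (8) in (6), with $x_0=s_*\ge1/\theta$ and $y=\lambda_1(A)$. Since $Ey\le rtx$ and $\Pr(y\ge x)\ge1/e$, we obtain

$$\omega(x)\le c\Big(\log\frac1{\mu(s_*\le s_1\le x)}+\theta x\Big).$$

For large $x$ the left side is $2x$, while the logarithm tends to $L$. Hence the support is bounded when $\theta$ is small. Taking $x=m$ gives the first inequality in (9).

Next, $F(m1_t)\ge\int F\,d\mu=D(P_\mu\|P_0)\ge0$. By convexity, $F(0)\ge-F(2m1_t)$. At a support point with $s_1=m$, the inequality $K(s+m1_1)\ge K(s)$ and (7) give

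$$\theta m\le r\log2+2F(2m1_t)\le c(1+m^2/l).$$

Since $\theta m\ge\theta s_*\to\infty$, the additive constant can be dropped. □

## 3.2 Dependence of the optimal input on coherence length

We treat separately the case in which transmissions are very rare. It will turn out to cover all $l=\mathsf{SNR}^{-o(1)}$, including the non-coherent extreme $l=1$.

**Lemma 4** *Consider optimal laws along a sequence with $\mathsf{SNR}\to0$ and $L/(\theta m)\to\infty$. Then $\alpha=\tau=0$, $\delta\to0$, and eventually the support is exactly $\{0,m1_1\}$.*

*Proof:* See Appendix 2. □

In the remaining cases, $F$ has a scaling limit. Put

$$\phi_\rho(x)=2\rho^{-2}\big(\rho x-\log(1+\rho x)\big)\quad(\rho>0),\qquad\phi_0(x)=x^2,$$

and let $\Omega_k=(0,\infty)^k\times\{0\}^{t-k}$.

**Lemma 5** *Let $l\to\infty$, and let $u$ satisfy $u/l\to\rho\in[0,\infty)$ and $N:=u^2/(2l)\to\infty$. Consider laws $\mu$, not necessarily optimal, whose nonzero coordinates lie in $[s_-,O(u)]$, where $u/s_-=o(N)$. Let $p_k$ be the probability of rank $k$, and suppose that $N^{-1}\log(1/p_k)\to\eta_k\in[0,\infty]$. Define*

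$$q(A)=\max_{0\le k\le t}\Big\{\sum_{j\le k}\phi_\rho(\lambda_j(A))-\eta_k\Big\},\qquad\bar F(\sigma)=E\,q\Big(\sum_i\sigma_i\mathbf h_i\mathbf h_i^\dagger\Big).$$

*(a) $F(u\sigma)/N\to\bar F(\sigma)$ locally uniformly on $[0,\infty)^t$. The first and second derivatives along each $\Omega_k$ converge locally uniformly on $\Omega_k$.*

*(b) Suppose that $\eta_t=0$, or that $\rho=0$ and $\eta:=\min_{k\ge1}\eta_k<\infty$. Then the Hessian of $\bar F$ along each $\Omega_k$, $k\ge1$, is positive definite.*

*Proof:* See Appendix 3. □

We can now prove the main theorem.

**Theorem 1** *For every $t$ and $r$ there is $\mathsf{SNR}_0>0$ such that the following holds for all $0<\mathsf{SNR}\le\mathsf{SNR}_0$ and all $l\ge1$. The optimal law is unique and is a unitary mixture. Consequently,*

$$C_t=r\mathsf{SNR}-\frac1l\min\Big\{r\sum_{k\ge1}k\,p_k\log(1+e_k)+D\Big(p_0P_0+\sum_{k\ge1}p_kP_{e_k1_k}\,\Big\|\,P_0\Big)\Big\},\tag{10}$$

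*where $k\le\min(t,l)$, and the minimum is over probability vectors $(p_k)$ and levels $e_k>0$ with $\sum_{k\ge1}k\,p_ke_k=l\,\mathsf{SNR}$.*

*Proof:* Take any sequence of optimal laws with $\mathsf{SNR}\to0$. We show that a subsequence consists of unitary mixtures. By Lemma 4, we may assume $L=O(\theta m)$.

Then (9) gives $\omega(m)=O(\theta m)$. Since $\theta\to0$, eventually $\omega(m)=m^2/l$. Using (9) again,

$$\theta\asymp m/l\to0,\qquad l\to\infty,\qquad\sqrt{l\log l}=O(m).$$

For any $u\asymp m$ we have $N\asymp\theta u$, $L=O(N)$, and $u/s_*=\theta u/(\theta s_*)=o(N)$. Along a subsequence, Lemma 5 therefore applies with $\rho=0$, $s_-=s_*$ and $\eta=\lim L/N<\infty$. We may also assume $\theta u/N\to\vartheta\in(0,\infty)$. There are two cases.

*Case A: $m\asymp\sqrt{l\log l}$.* Take $u=\sqrt{l\log l}$. Then $s_*=r\log(1+s_*)/\theta\ge r\log(1/\theta)/\theta\asymp u$.

*Case B: $m/\sqrt{l\log l}\to\infty$.* Take $u=m$. Now $\log u=o(N)$, so $K(u\sigma)/N\to\bar F(\sigma)-\vartheta|\sigma|$ locally uniformly. Every limit point of the support, scaled by $1/u$, minimizes this symmetric convex function. One such point has $\sigma_1=1$. Averaging its coordinates gives a minimizer in $\Omega_t$, where the Hessian is positive definite. The minimizer is therefore unique and equal to $1_t$, and the scaled support converges to $1_t$.

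In both cases, the support points of rank $k\ge1$, scaled by $1/u$, lie in a fixed cube $[a,b]^k\times\{0\}^{t-k}$ with $a>0$. On this cube, the logarithmic terms contribute $O(1/N)$ to the Hessian of $K(u\sigma)/N$. By Lemma 5, $K(u\sigma)$ is eventually strictly convex there. It then has a unique minimizer in the cube, and by symmetry the nonzero coordinates of that minimizer are equal. Hence $\mu$ is a unitary mixture.

For uniqueness, let $\mu$ and $\nu$ be optimal. By (5), $P_\mu=P_\nu$. Their average is also optimal, so they have the same level at every rank that both use. Under $P_{e_k1_k}$,

$$E\,e^{-z\,\mathrm{tr}\mathbf Y\mathbf Y^\dagger}=(1+z)^{-r(l-k)}\big(1+(1+e_k)z\big)^{-rk}.$$

At $z=-1/(1+e_k)$, this function has a pole of higher order than the functions of smaller index. These functions are thus linearly independent, and the weights of $\mu$ and $\nu$ agree. □

The divergence in (10) is an integral over at most $r$ eigenvalues, and the densities in it are known in closed form [9]. The proof also tells us which case occurs for a given coherence length.

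**Corollary 1** *Consider the optimal laws along a regular sequence.*

*(a) If $\alpha=0$, then $p_0\to1$, and eventually only ranks $0$ and $1$ are used.*

*(b) If $\tau=\infty$, then eventually $p_t=1$.*

*(c) Otherwise, put $u=\sqrt{l\log l}$ and $N=\frac12\log l$. Along a subsequence, the set of used ranks is fixed, $s_*\asymp u$, Lemma 5 applies with $\rho=0$, and*

$$p_k\to\pi_k,\qquad\theta u/N\to\vartheta\in(0,\infty),\qquad e_k/u\to\sigma_k\in(0,\infty)\ \text{ for used }k\ge1.$$

*These limits satisfy*

$$\eta=\frac1\alpha-1,\qquad\sqrt\tau=\sum_{k\ge1}\pi_kk\sigma_k.\tag{11}$$

*Moreover, let*

$$v_0=0,\qquad v_k=\inf_{\sigma>0}\big\{rk+E\,q(\sigma\mathbf S_k)-\vartheta k\sigma\big\}.\tag{12}$$

*Every used rank minimizes $v_k$ over $0\le k\le t$. For used $k\ge1$, the infimum in (12) is attained at $\sigma_k$.*

*Proof:* In Case B, $p_t=1$ and $l\,\mathsf{SNR}=tm$. Hence $l\,\mathsf{SNR}^2/\log l\to\infty$, which gives $\tau=\infty$.

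In Case A, the power constraint gives $\mathsf{SNR}\asymp\delta\sqrt{(\log l)/l}$. Hence $\log(1/\mathsf{SNR})\sim(1+\eta)N$, which is the first identity in (11). The second is the limit of the power constraint when $\eta=0$, and reads $0=0$ when $\eta>0$. In particular $\alpha>0$ and $\tau<\infty$.

The setting of Lemma 4, Case B and Case A thus correspond to (a), (b) and (c). The last assertions follow from Lemma 1(a), since $K(0)/N\to0$ and the expression in braces in (12) is the limit of $K(u\sigma1_k)/N$. □

## 3.3 Towards the coherent extreme

As the coherence length grows, the low ranks leave the optimal input one at a time. For $1\le k\le t$, define

$$\tau_k=\frac{k^2(r+k-1)}{r(r+k)}.$$

**Theorem 2** *Consider a regular sequence. If $\tau>\tau_k$, then eventually $p_0=\dots=p_{k-1}=0$. If $\tau<\tau_k$, then $\liminf(p_0+\dots+p_{k-1})>0$.*

*In particular, if $\tau>\tau_t$, then eventually USTM on all antennas achieves capacity:*

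$$C_t=r\mathsf{SNR}-\frac{rt}l\log\Big(1+\frac{l\,\mathsf{SNR}}t\Big)-\frac1lD\big(P_{(l\,\mathsf{SNR}/t)1_t}\,\big\|\,P_0\big).\tag{13}$$

*If $\tau<\tau_t$, then eventually it does not. Equation (13) also holds eventually if $l\to\infty$ and $\mathsf{SNR}$ tends to a positive finite limit.*

*Proof:* If $\tau=\infty$, use Corollary 1(b). If $\tau=0$, then $p_0\to1$ by Corollary 1(a) or by (11). So let $0<\tau<\infty$, and let $k^*$ be the largest $k$ with $\pi_k>0$.

We have $q(A)\le\mathrm{tr}A^2$. Equality holds when $A$ has rank at most $k^*$, because $\eta_{k^*}=0$. Since $E\,\mathrm{tr}\,\mathbf S_j^2=rj(r+j)$,

$$v_j\le\bar v_j:=rj-\frac{j\vartheta^2}{4r(r+j)},\qquad\text{with equality for }j\le k^*.$$

Hence every $j$ with $\pi_j>0$ minimizes $\bar v_j$, and (11) becomes

$$\sqrt\tau=\sum_j\pi_j\,\frac{j\vartheta}{2r(r+j)}.$$

The fraction increases with $j$ and with $\vartheta$. Put $\vartheta_j^2=4r(r+j)(r+j-1)$, which increases with $j$. Then

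$$\bar v_j-\bar v_{j-1}=r\big(1-\vartheta^2/\vartheta_j^2\big),\qquad\frac{j\vartheta_j}{2r(r+j)}=\sqrt{\tau_j}.$$

If $\vartheta\le\vartheta_k$, then $k^*\le k$ and $\tau\le\tau_k$. So $\tau>\tau_k$ implies $\vartheta>\vartheta_k$. In that case $k^*\ge k$, and $v_j=\bar v_j>\bar v_k=v_k$ for all $j<k$. No rank below $k$ is used.

Conversely, if $\pi_j=0$ for all $j<k$, then $\vartheta\ge\vartheta_k$ and $\tau\ge\tau_k$.

It remains to treat $\mathsf{SNR}\to t\rho\in(0,\infty)$. Let $u=l\,\mathsf{SNR}/t$, and let $\mu$ be the point mass at $u1_t$. Lemma 5 applies with $s_-=u$ and $\eta_t=0$. By symmetry we can choose $\theta$ so that $\nabla K(u1_t)=0$, and then $\theta u/N\to\partial_1\bar F(1_t)$.

On the cube $[\frac12,\frac32]^t$, the function $K(u\sigma)$ is eventually strictly convex, so $1_t$ is its only minimizer there. The convex function $(F(u\sigma)-\theta u|\sigma|)/N$ converges to a function with a strict minimum at $1_t$. It therefore exceeds its value at $1_t$ by a fixed positive amount on the boundary of the cube, and by convexity also outside the cube. The logarithmic terms of $K(u\sigma)/N$ are nonnegative everywhere and are $o(1)$ at $1_t$. Thus $u1_t$ is the only minimizer of $K$, and Lemma 1(b) completes the proof. □

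## 3.4 Communicating using a single antenna

For $\mathsf{SNR}$ small and every $l$, Theorem 1 gives $C_1=r\mathsf{SNR}-\Delta_1$, where

$$\Delta_1=\frac1l\min_{x\ge l\,\mathsf{SNR}}\Big\{r\delta\log(1+x)+D\big((1-\delta)P_0+\delta P_{x1_1}\,\big\|\,P_0\big)\Big\},\qquad\delta=\frac{l\,\mathsf{SNR}}x.\tag{14}$$

We now ask when this is also the capacity with $t$ antennas. The answer depends on the largest eigenvalue of a Wishart matrix. Put

$$a_k=E\,\lambda_1(\mathbf S_k)^2,\qquad b_k(x)=\frac1{kx}E\big(\lambda_1(\mathbf S_k)^2-x^2\big)^+\quad(x>0).$$

Then $a_1=r(r+1)$, and $a_k\le rk(rk+1)<k^2a_1$ for $k\ge2$.

**Lemma 6** *(a) If $r\le5$, then $a_k>ka_1$ for every $k\ge2$. If $r\ge6$, then $a_2<2a_1$.*

*(b) For $k\ge2$ there is $x_k\in[0,\infty)$ such that $b_k<b_1$ on $(0,x_k)$ and $b_k>b_1$ on $(x_k,\infty)$. If $a_k\ge ka_1$, then $x_k=0$.*

*Proof:* See Appendix 4. □

**Theorem 3** *Let $t\ge2$, and consider a regular sequence.*

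*(a) Let $r\le5$, and put*

$$\tau^*=\frac1{r+1}\min_{2\le k\le t}\frac{(k-1)a_k}{k^2a_1-a_k}\;>\;\tau_1.$$

*Eventually $C_t=C_1$ if $\tau<\tau^*$, and $C_t>C_1$ if $\tau>\tau^*$.*

*(b) Let $r\ge6$. There is $\alpha^*\in(0,1)$, depending only on $t$ and $r$ and given by (17), such that eventually $C_t=C_1$ if $\alpha<\alpha^*$, and $C_t>C_1$ if $\alpha>\alpha^*$.*

*Proof:* Corollary 1(a) and (b) settle the cases $\alpha=0$ and $\tau=\infty$. Otherwise, let $\mu$ be the optimal law for one antenna, regarded as a law on $[0,\infty)^t$. We have $C_t=C_1$ exactly when $\mu$ is optimal for $t$ antennas. Along a subsequence, this happens always or never. Take $\theta$ to be the $t$-antenna multiplier in the first case, and the one-antenna multiplier in the second.

Lemma 5 gives $q(A)=(\lambda_1(A)^2-\eta)^+$. Define $v_k$ by (12) for all $k\le t$. In both cases $v_1\le0$, with equality if $\pi_0>0$.

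*A criterion.* If $v_k<v_1$ for some $k$, then $\mu$ is not optimal for $t$ antennas, by Corollary 1(c). Suppose instead that $v_k>v_1$ for all $2\le k\le t$. We check the condition of Lemma 1(b).

Replacing coordinates below $s_*$ by zero decreases $K$. So it suffices to consider $s$ of rank $k\ge2$ with nonzero coordinates at least $s_*\asymp u$. Choose $R$ with $\bar F(R1_1)>t\vartheta R$.

- If $s_1>Ru$, convexity gives $F(s)\ge F(s_11_1)\ge F(0)+t\theta s_1$ eventually. Hence $K(s)\ge K(0)$.
- If $s_1\le Ru$, then Lemma 5 and the symmetry and convexity of $\bar F$ give $K(s)/N\ge v_k-o(1)$ uniformly. On the support of $\mu$, $K/N\to v_1<v_k$.

Thus $\mu$ is eventually optimal for $t$ antennas. It remains to compare $v_k$ with $v_1$.

*The case $\eta=0$.* Here $v_k=rk-k^2\vartheta^2/(4a_k)$ and $\sigma_1=\vartheta/(2a_1)$. The condition on $v_1$ says that $\sigma_1^2\ge\tau_1=1/(r+1)$, with equality unless $\pi_1=1$. By (11), $\sigma_1^2=\max(\tau,\tau_1)$. Therefore $v_k-v_1$ has the sign of

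$$\frac{(k-1)a_k}{(r+1)(k^2a_1-a_k)}-\max(\tau,\tau_1).\tag{15}$$

The first term in (15) is greater than $\tau_1$ if $a_k>ka_1$, and less than $\tau_1$ if $a_k<ka_1$. Lemma 6(a) now proves both parts when $\alpha=1$.

*The case $\eta>0$.* Define

$$\Theta_k(\eta)=\min_{\sigma>0}\frac1\sigma\Big[r+\frac1kE\big(\sigma^2\lambda_1(\mathbf S_k)^2-\eta\big)^+\Big]=\sqrt\eta\,\min_{x>0}\Big[\frac{rx}\eta+b_k(x)\Big].\tag{16}$$

The first expression is continuous in $\eta\in[0,\infty)$. By (12), $v_k$ has the sign of $\Theta_k(\eta)-\vartheta$. Since $\pi_0=1$, we have $v_1=0$ and $\vartheta=\Theta_1(\eta)$. For $r\le5$, Lemma 6 gives $\Theta_k(\eta)>\Theta_1(\eta)$ for all $k\ge2$. This completes (a).

For $r\ge6$, put

$$\eta^*=\sup\Big\{\eta>0:\min_{2\le k\le t}\Theta_k(\eta)\le\Theta_1(\eta)\Big\},\qquad\alpha^*=\frac1{1+\eta^*}.\tag{17}$$

Since $\Theta_k(0)=2\sqrt{ra_k/k}$, Lemma 6(a) gives $\eta^*>0$.

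Suppose that $\Theta_k(\eta)\le\Theta_1(\eta)$. Put $z=r/\eta$, and let $x$ minimize $zx+b_k(x)$. Then $b_k(x)\le b_1(x)$, so $x\le x_k$. As $b_k$ is decreasing,

$$0<b_k(x_k)\le\min_y\,[zy+b_1(y)].$$

The right side tends to $0$ with $z$, which proves $\eta^*<\infty$.

Finally, we show that $\Theta_k(\eta')<\Theta_1(\eta')$ for all $0<\eta'<\eta$. Put $z'=r/\eta'>z$, and let $x'$ minimize $z'y+b_1(y)$. If $x'<x_k$, the claim follows from $b_k(x')<b_1(x')$. Otherwise $x'\ge x$. Since $b_1'(x')=-z'$, the point $x'$ does not minimize $zy+b_1(y)$, and so

$$z'x'+b_1(x')>(z'-z)x'+zx+b_k(x)\ge z'x+b_k(x).$$

The criterion thus gives $C_t=C_1$ for $\eta>\eta^*$ and $C_t>C_1$ for $\eta<\eta^*$. By (11), this is (b). □

For example, let $t=r=2$. Then $a_1=6$ and $a_2=31/2$, by Appendix 4. Theorems 2 and 3 give the following description of the optimal input.

| Range of $\tau$ | Optimal input, eventually |
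|---|---|
| $\tau<1/3$ | on-off signaling on one antenna |
| $1/3<\tau<31/51$ | USTM on one antenna in every block |
| $31/51<\tau<3/2$ | a mixture of USTM on one and on two antennas |
| $\tau>3/2$ | USTM on both antennas in every block |

## 3.5 Between the extremes

We return to the range considered in (1). Even when additional antennas increase capacity there, the gain is smaller than the sublinear term by a power of the SNR.

**Theorem 4** *Let $0<\alpha<1$. There is $\epsilon>0$, depending only on $\alpha$, $t$ and $r$, such that for $l=\mathsf{SNR}^{-2\alpha+o(1)}$,*

$$C_t=r\mathsf{SNR}-\Delta_1+O(\mathsf{SNR}^{1+\alpha+\epsilon}),$$

*where $\Delta_1$ is given by (14). The remainder is eventually zero if $r\le5$, or if $r\ge6$ and $\alpha<\alpha^*$. The main term satisfies*

$$\Delta_1\sim\tfrac12\,\Theta_1\big(\tfrac1\alpha-1\big)\,\mathsf{SNR}\sqrt{\frac{\log l}l}.\tag{18}$$

*Proof:* Apply Corollary 1(c) to the optimal law for $t$ antennas. Here $\eta>0$, so $p_0\to1$ and $\min_kv_k=0$. On matrices of rank one, $q(A)=(\lambda_1(A)^2-\eta)^+$. Thus $v_1\ge0$ gives $\vartheta\le\Theta_1(\eta)$, with equality if rank one is used.

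Define $\bar\Theta_k$ by the first expression in (16), with $\mathrm{tr}\,\mathbf S_k^2$ in place of $\lambda_1(\mathbf S_k)^2$. Suppose that a rank $k\ge2$ is used and $\eta_k<\infty$. Since $q(\sigma\mathbf S_k)\ge(\sigma^2\mathrm{tr}\,\mathbf S_k^2-\eta_k)^+$ and $v_k=0$, we have $\vartheta\ge\bar\Theta_k(\eta_k)$.

On the other hand, $\mathrm{tr}\,\mathbf S_k^2>\sum_{i\le k}\gamma_i^2$ almost surely, and $y\mapsto(y-\eta)^+$ is superadditive on $[0,\infty)$. Hence $\bar\Theta_k(\eta)>\Theta_1(\eta)$. By continuity, there is $\epsilon_0>0$, depending only on $\alpha,t,r$, such that $\eta_k\ge\eta+\epsilon_0$ for all $k\ge2$. Therefore

$$p:=p_2+\dots+p_t\le e^{-(\eta+\epsilon_0-o(1))N}.$$

The blocks of rank at least two contribute $\mathcal E=O(pu)$ to the mean energy. Reveal to the receiver whether a block is of this kind. With $h_b$ the binary entropy function, (3) and the concavity of $C_1$ give

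$$lC_t\le h_b(p)+r\mathcal E+lC_1(\mathsf{SNR}-\mathcal E/l)\le lC_1(\mathsf{SNR})+h_b(p)+\theta'\mathcal E,$$

where $\theta'=O(N/u)$ is the one-antenna multiplier. Since $l=e^{2N}$ and $N\sim\alpha\log(1/\mathsf{SNR})$,

$$0\le C_t-C_1\le e^{-(2+\eta+\epsilon_0-o(1))N}=\mathsf{SNR}^{1+\alpha+\alpha\epsilon_0-o(1)}.$$

We may take $\epsilon=\alpha\epsilon_0/2$. The cases with zero remainder are given by Theorem 3.

For (18), take $t=1$. By (5) and $\min K=K(0)$, we have $l\Delta_1=\theta\,l\,\mathsf{SNR}+F(0)$. Here $\log(1-\delta)\le F(0)\le0$, while $\theta\,l\,\mathsf{SNR}\asymp\delta\log l$. Hence $\Delta_1\sim\theta\,\mathsf{SNR}$, and $\theta\sim\Theta_1(\eta)N/u$. □

# 4 Conclusions

At low SNR and for every coherence length, the optimal input of the non-coherent MIMO channel is a mixture of unitary signals with one energy level per rank. This gives capacity exactly. It also gives sharp conditions for the optimality of USTM on all antennas and for the optimality of a single antenna. With at most five receive antennas, further transmit antennas add nothing to capacity until the coherence length reaches the order $\mathsf{SNR}^{-2}\log(1/\mathsf{SNR})$.

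The proofs use compactness and give no numerical value for $\mathsf{SNR}_0$. Theorem 1 holds at the thresholds $\tau_k$, $\tau^*$ and $\alpha^*$, but we have not determined which ranks are used exactly at these values.

# Appendix 1

**Proof of Lemma 2**

By (2), $\psi(Y)=\hat\psi(Y^\dagger Y)$, where $\hat\psi$ is the logarithm of a mixture of exponentials of positive linear functionals. Thus $\hat\psi$ is convex, nondecreasing in the semidefinite order, and unitarily invariant. For a positive semidefinite $r\times r$ matrix $M$, define

$$\Psi(M)=\max\big\{\hat\psi(O^\dagger MO):O\in\mathbb C^{r\times l},\ O^\dagger O\le I\big\}.$$

This function is also convex and nondecreasing. We have $\lambda_j(O^\dagger MO)\le\lambda_j(M)$, and equality can be attained for all $j\le\min(r,l)$ at once. Hence $\psi(Y)=\Psi(YY^\dagger)$.

Under $P_s$, the matrix $\mathbf Y\mathbf Y^\dagger$ is distributed as $\sum_{i\le l}(1+s_i)\mathbf h_i\mathbf h_i^\dagger$, with $s_i=0$ for $i>t$. So $F$ is symmetric, convex and nondecreasing. Also $F(0)=-D(P_0\|P_\mu)\le0$.

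The function $\psi$ is convex in $Y$, so $Z\mapsto E\psi(Z+\mathbf W)$ is convex. For real diagonal $Z$, it is even in each entry. It is therefore nondecreasing in each singular value.

*Proof of (7):* We use the second moment method for mixtures; see [17]. Write $e^\psi=1-\delta+\delta\Lambda'$, where $\Lambda'$ is a probability density with respect to $P_0$. Let $\mathbf U$ be Haar unitary, let $\tilde P$ be the law of $Z\mathbf U+\mathbf W$, and put $y=\mathrm{tr}A$. Gaussian integration and convexity give

$$E_{P_0}\Big(\frac{d\tilde P}{dP_0}\Big)^2=E\exp\Big(2\sum_j\lambda_j(A)\,\mathrm{Re}\,\mathbf U_{jj}\Big)\le E\,e^{2y\,\mathrm{Re}\,\mathbf U_{11}}=\sum_{j\ge0}\frac{y^{2j}}{j!\;l(l+1)\cdots(l+j-1)}.$$

This is at most $e^{2y}$ and at most $e^{y^2/l}$. By Cauchy–Schwarz, $E_{\tilde P}\sqrt{\Lambda'}\le e^{\omega(y)/2}$. Now $f(A)=E_{\tilde P}\psi$ and $\psi\le2\log(1+\sqrt{\delta\Lambda'})$. Jensen's inequality gives (7).

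*Proof of (8):* By Jensen's inequality,

$$f(A)\ge\Psi(lI+A)\ge\hat\psi\big(\mathrm{diag}(l+y,0,\dots,0)\big).$$

In (2), keep only the event $|\mathbf\Phi_{11}|^2\ge y/(l+y)$, which has probability $(1+y/l)^{-(l-1)}$. On this event the exponent is at least $ys_1/(1+s_1)$. For $x_0\le s_1\le x$, this gives

$$\log\Lambda_s\ge-rt\log(1+x)+y-l\log(1+y/l)-y/x_0.$$

Finally, $y-l\log(1+y/l)\ge y^2/(2(l+y))\ge\omega(y)/6$. □

# Appendix 2

**Proof of Lemma 4**

Since $\theta m\to\infty$, we have $L\to\infty$ and $\delta\to0$. By (9), $\log m=o(L)$. The origin is in the support, and $\log(1-\delta)\le f(0)\le0$. Put $g=f-f(0)\ge0$ and $G=F-F(0)$. Lemma 1(a) says that

$$G(s)\ge\sum_iw(s_i)\quad\text{for all }s,\text{ with equality on the support.}\tag{19}$$

In particular, $G\le t\theta m$ on the support.

*Step 1: $g$ is negligible on the scale $m$.* Fix $R\ge1$ and a support point with $s_1=m$. In (6), apply (8) on the event $\gamma_1\ge R$, with $x_0=s_*$, $x=m$ and $y=Rm$. This gives

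$$\Pr(\gamma_1\ge R)\Big[\frac{\omega(Rm)}6-L-(t+R)\theta m\Big]\le t\theta m.$$

Thus $R\,\omega(m)\le\omega(Rm)\le(6+o(1))L$. As $R$ is arbitrary, $\omega(m)=o(L)$. Since $\omega(Rm)\le R^2\omega(m)$, inequality (7) shows that, for each fixed $R$, eventually

$$\sup\{g(A):\mathrm{tr}A\le Rm\}\le e^{-L/3}=o(1/m).\tag{20}$$

*Step 2: all nonzero coordinates are close to $m$.* Let $s$ be a support point of rank $k\ge1$, and write $\mathbf g=g(\sum_is_i\mathbf h_i\mathbf h_i^\dagger)$. Differentiate the Gaussian density of $\sqrt{s_i}\,\mathbf h_i$ and use stationarity in (19). For $i\le k$,

$$E[(\gamma_i-r)\mathbf g]=s_i\,\partial_iG(s)=s_iw'(s_i)\in[\theta s_i-r,\ \theta s_i].\tag{21}$$

Sum over $i\le k$, and use (20) on the event $\sum_{i\le k}\gamma_i\le R$. This gives $t\theta m\ge(R-rt)G(s)-o(1)$. As $R$ is arbitrary,

$$G(s)=o(\theta m)\quad\text{uniformly on the support.}\tag{22}$$

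Eventually $w'\ge\theta/2$ on $[s_*,\infty)$. By (19) and (22), $\frac\theta2(m-s_*)\le w(m)=o(\theta m)$. Hence $s_*/m\to1$.

We also need a lower bound on $G(s)$. By (7), $g(A)\le c+2\,\mathrm{tr}A$. By (21) and Cauchy–Schwarz, eventually

$$1\le(E\gamma_1\mathbf g)^2\le G(s)\,E\gamma_1^2\mathbf g\le c\,m\,G(s).\tag{23}$$

*Step 3: the rank is one.* Suppose that $k\ge2$, and put $\beta=1-1/(3t)$. By Step 2, eventually $s_2\ge\beta s_1$. Then

$$\lambda_1\Big(\sum_is_i\mathbf h_i\mathbf h_i^\dagger\Big)\ge s_1(\gamma_1+\beta\xi),\qquad\xi=|\mathbf h_1^\dagger\mathbf h_2|^2/\gamma_1.$$

The variable $\xi$ is exponential with mean one and independent of $\gamma_1$. For fixed $z$, $\Pr(\gamma_1>x-z)/\Pr(\gamma_1>x)\to e^z$ as $x\to\infty$. Since $Ee^{\beta\xi}=3t$, Fatou's lemma gives a fixed $R$ such that

$$\Pr(\gamma_1+\beta\xi>x)\ge2t\Pr(\gamma_1>x)\qquad\text{for }x\ge R.$$

Let $\varphi(y)=g(\mathrm{diag}(y,0,\dots,0))$. By Lemma 2, $\varphi$ is nondecreasing and $g(A)\ge\varphi(\lambda_1(A))$. Therefore

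$$G(s)\ge\int_0^\infty\Pr\big(s_1(\gamma_1+\beta\xi)>y\big)\,d\varphi(y)\ge2t\big[G(s_11_1)-\varphi(Rs_1)\big].$$

By (19), $tG(s_11_1)\ge tw(s_1)\ge G(s)$. With (20), this gives $G(s)=o(1/m)$, contradicting (23).

*Step 4: there is one level.* Suppose that $x_11_1$ and $x_21_1$ are in the support, with $0<x_1<x_2$. Put $G_1(x)=G(x1_1)$. On $[x_1,x_2]$ we have $G_1'\ge w'(x_1)\ge\theta/2$ by convexity, and $G_1=o(\theta m)$ by (22). Differentiate the Gaussian density twice and use $z^2-2z\ge2z-4$:

$$x^2G_1''(x)=E\Big[\big((\gamma_1-r)^2-2(\gamma_1-r)-r\big)\,g(x\mathbf h_1\mathbf h_1^\dagger)\Big]\ge2xG_1'(x)-(r+4)G_1(x).$$

The right side is at least $(1-o(1))\theta m\to\infty$, while $x^2w''(x)\le r$. So $K(x1_1)$ is strictly convex on $[x_1,x_2]$. It cannot be minimal at both ends.

The support is thus $\{0,m1_1\}$, and $l\,\mathsf{SNR}=\delta m$. By (9), eventually $l\le m^2$, so $\log l=o(L)$. Hence $\log(1/\mathsf{SNR})\sim L$ and $\alpha=\tau=0$. □

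# Appendix 3

**Proof of Lemma 5**

We use the following known density [18]. For $l\ge r+k$, an $r\times k$ corner $V$ of a Haar unitary matrix of order $l$ has density $c_{l,k}\det(I-VV^\dagger)^{l-r-k}$ on $\{VV^\dagger<I\}$, where

$$c_{l,k}=\pi^{-rk}\prod_{j=1}^k\frac{(l-j)!}{(l-j-r)!}\sim(l/\pi)^{rk}.$$

Let $s$ have rank $k\ge1$, restrict $B$ to its first $k$ coordinates, and put $M=YY^\dagger$. Taking $Y=M^{1/2}[I_r\ \ 0]$ in (2) gives

$$\Lambda_s=c_{l,k}\prod_{i\le k}(1+s_i)^{-r}\int_{VV^\dagger<I}e^{\mathrm{tr}(MVBV^\dagger)}\det(I-VV^\dagger)^{l-r-k}\,dV.\tag{24}$$

We first show that $f(uA)/N\to q(A)$ for each fixed $A$.

*Upper bound.* Put $n=l-r-t$ and $Q=VBV^\dagger$. By concavity of $\log\det$,

$$\det(I-VV^\dagger)\le\det(I-Q)\,e^{-\mathrm{tr}\,V(I-B)V^\dagger}.$$

Lower the exponent in (24) to $n$, and bound $e^{\mathrm{tr}MQ}\det(I-Q)^n$ by its supremum over $0\le Q<I$ of rank at most $k$. The remaining Gaussian integral is at most $\prod_{i\le k}(\pi(1+s_i)/n)^r$. Since $\mathrm{tr}MQ\le\sum_j\lambda_j(M)\lambda_j(Q)$, we obtain

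$$\log\Lambda_s\le O(1)+\sum_{j\le k}\kappa\big((\lambda_j(M)-n)^+\big),\qquad\kappa(x)=x-n\log(1+x/n).$$

Now let $\mathbf M=(Z+\mathbf W)(Z+\mathbf W)^\dagger$ with $ZZ^\dagger=uA$. Then

$$E\|\mathbf M-nI-uA\|^2=O(l+u)=o(u^2).$$

Also $\kappa(ux)/N\to\phi_\rho(x)$ locally uniformly, and $\kappa(ux)/N\le(l/n)x^2$. Bound the sum over ranks in $e^\psi$ by $t+1$ times its largest term. Uniform integrability then gives $\limsup f(uA)/N\le q(A)$.

*Lower bound.* By Appendix 1, $f(uA)\ge\Psi(lI+uA)$. For each $k$, this is at least $\log p_k+\inf\log\Lambda_s$, evaluated at $M=lI+uA$, where the infimum is over support points of rank $k$. For $k=0$ we have $\Lambda_0=1$.

For $k\ge1$, use $B\ge(1-1/s_-)I$ in (24), raise the exponent of the determinant to $l$, and substitute $V=\sqrt{u/l}\,T$. The prefactor, including the Jacobian, is bounded away from zero because $s_i=O(u)$. For bounded $T$, the term $1/s_-$ changes the logarithm of the integrand by $O(u/s_-)=o(N)$. That logarithm, divided by $N$, thus converges locally uniformly on $\{\rho TT^\dagger<I\}$ to

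$$2\,\mathrm{tr}(ATT^\dagger)+2\rho^{-2}\big[\rho\,\mathrm{tr}\,TT^\dagger+\log\det(I-\rho TT^\dagger)\big].$$

For $\rho=0$, the last term is read as $-\mathrm{tr}\big((TT^\dagger)^2\big)$.

Choose $T$ so that $TT^\dagger$ has eigenvalue $\lambda_j(A)/(1+\rho\lambda_j(A))$ on the $j$th eigenvector of $A$, for $j\le\min(k,r)$. The limit then equals $\sum_{j\le k}\phi_\rho(\lambda_j(A))$. Integrating over a small ball around this $T$, and then shrinking the ball, gives $\liminf f(uA)/N\ge q(A)$.

*Proof of (a):* We have $q(0)=0$, because some $\eta_k$ vanishes. By Lemma 2,

$$-o(1)\le f(0)/N\le f(uA)/N\le o(1)+2(\mathrm{tr}A)^2,$$

uniformly in $A$. Dominated convergence in (6) gives $F(u\sigma)/N\to\bar F(\sigma)$. The convergence is locally uniform, since the functions are nondecreasing and the limit is continuous. On $\Omega_k$,

$$F(u\sigma)=\int f\Big(u\sum_{i\le k}y_iy_i^\dagger\Big)\prod_{i\le k}(\pi\sigma_i)^{-r}e^{-\|y_i\|^2/\sigma_i}\,dy_1\cdots dy_k.$$

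Derivatives in $\sigma$ fall only on the Gaussian density. They too converge locally uniformly, by dominated convergence.

*Proof of (b):* Fix $\sigma\in\Omega_k$ and a direction $d\ne0$, small enough that $\sigma+zd\in\Omega_k$ for $|z|\le2$. Put $\mathbf A(z)=\sum_i(\sigma_i+zd_i)\mathbf h_i\mathbf h_i^\dagger$. The function $q$ is a symmetric convex function of the eigenvalues, so $q(\mathbf A(z))$ is convex in $z$. It suffices to find $\epsilon>0$ and an event of positive probability on which $q(\mathbf A(z))-\epsilon z^2$ is convex on $[-1,1]$.

If $\eta_t=0$, then $q(\mathbf A(z))=\mathrm{tr}\,\phi_\rho(\mathbf A(z))$. Since $\phi_\rho''$ is positive and continuous, $\mathrm{tr}\,\phi_\rho$ is strongly convex on bounded sets. Take an event on which the $\mathbf h_i$ are bounded and $\|\sum_id_i\mathbf h_i\mathbf h_i^\dagger\|$ is bounded away from zero.

Now let $\rho=0$ and $\eta<\infty$. Choose $i$ with $d_i\ne0$. Consider the event that $\gamma_i\ge R$ and $\gamma_{i'}\le1$ for all other $i'\le k$. For $j\ge1$, the expression $(\lambda_1^2+\dots+\lambda_j^2)^{1/2}$ is the restriction of a matrix norm. Its value $\nu_j(z)$ at $\mathbf A(z)$ is therefore convex, and

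$$\nu_j(z)=(\sigma_i+zd_i)\gamma_i+O(1)\qquad\text{on }[-2,2].$$

For large $R$, convexity forces the one-sided derivatives to satisfy $|\nu_j'|\ge1$ on $[-1,1]$. So $\nu_j(z)^2-z^2$ is convex there. Since $\eta<\infty$, the term of index $0$ does not attain the maximum defining $q$ when $R$ is large. Thus $q(\mathbf A(z))-z^2$ is a maximum of convex functions, and is convex. □

# Appendix 4

**Proof of Lemma 6**

The $\min(r,k)$ nonzero eigenvalues of $\mathbf S_k$ have joint density proportional to [18]

$$\prod_j\lambda_j^{|r-k|}e^{-\lambda_j}\prod_{i<j}(\lambda_i-\lambda_j)^2.\tag{25}$$

*Proof of (a):* Put $\beta_r=\binom{2r}r4^{-r}$. For $k=2$, let $T=\lambda_1+\lambda_2$ and $z=(\lambda_1-\lambda_2)/T$. The variable $T$ is gamma with shape $2r$. For $r\ge2$, (25) shows that $z$ is independent of $T$, with density proportional to $z^2(1-z^2)^{r-2}$ on $[0,1]$. Hence $Ez=2\beta_r$. This also holds for $r=1$, where $z=1$.

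Since $\lambda_1=T(1+z)/2$ and $\lambda_1^2=\frac12(\mathrm{tr}\,\mathbf S_2^2+T^2z)$,

$$E\lambda_1(\mathbf S_2)=r(1+2\beta_r),\qquad a_2-2a_1=r\big[2(2r+1)\beta_r-r\big].\tag{26}$$

The ratio $2(2r+1)\beta_r/r$ decreases with $r$. It equals $1386/1280$ at $r=5$ and $6006/6144$ at $r=6$. So $a_2>2a_1$ for $r\le5$, and $a_2<2a_1$ for $r\ge6$.

To pass from $k$ to $k+1$, condition on $x=\lambda_1(\mathbf S_k)$ and a corresponding unit eigenvector $v$. Put $\xi=|v^\dagger\mathbf h_{k+1}|^2$ and $\zeta=\gamma_{k+1}-\xi$. These are independent gamma variables with shapes $1$ and $r-1$, where $\zeta=0$ if $r=1$. We have $\mathbf S_{k+1}\ge xvv^\dagger+\mathbf h_{k+1}\mathbf h_{k+1}^\dagger$. The two largest eigenvalues $y_1\ge y_2$ of the right side satisfy

$$y_1\ge x+\xi,\qquad y_1y_2=x\zeta,\qquad y_1^2+y_2^2=x^2+\gamma_{k+1}^2+2x\xi.$$

In particular, $E\lambda_1(\mathbf S_{k+1})\ge E\lambda_1(\mathbf S_k)+1$, and $y_2\le\zeta/(1+\xi/x)$. Integration by parts gives

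$$E(1+\xi/x)^{-2}=1-\frac2xE(1+\xi/x)^{-3}\le1-\frac2xEe^{-3\xi/x}=\frac{x+1}{x+3}.$$

Since $E\zeta^2=r(r-1)$, Jensen's inequality yields

$$a_{k+1}-a_k-a_1\ge\chi\big(E\lambda_1(\mathbf S_k)\big),\qquad\chi(x)=2x-r(r-1)\frac{x+1}{x+3},\tag{27}$$

because $\chi$ is convex.

For $r=1,2,3,4$, (26) gives $E\lambda_1(\mathbf S_2)=2,\ \frac72,\ \frac{39}8,\ \frac{99}{16}$. Each exceeds $r(r-1)/2$. Thus (27) is positive for all $k\ge2$, and $a_k>ka_1$.

For $r=5$, (26) gives $a_2-2a_1=\frac{265}{128}>2$ and $E\lambda_1(\mathbf S_2)=\frac{955}{128}>7.4$. The function $\chi$ is increasing on $[2,\infty)$, with $\chi(7.4)>-2$ and $\chi(8.4)>0$. Hence $a_3>3a_1$, and (27) is positive for all $k\ge3$. This proves (a).

*Proof of (b):* By (25), the ratio of the densities of $\lambda_1(\mathbf S_k)$ and $\gamma_1$ at $x$ has the form

$$x^{k-1}\int\prod_{j=2}^{\min(r,k)}\big((1-y_j/x)^+\big)^2\,d\nu(y),$$

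where $\nu$ is a positive measure that does not depend on $x$. This ratio is strictly increasing and unbounded. Hence $\Pr(\lambda_1(\mathbf S_k)>x)/\Pr(\gamma_1>x)$ increases strictly from $1$ to $\infty$.

The function $J(x)=x\big(b_k(x)-b_1(x)\big)$ satisfies

$$J'(x)=2x\Big[\Pr(\gamma_1>x)-\frac1k\Pr\big(\lambda_1(\mathbf S_k)>x\big)\Big].$$

It therefore increases strictly from $J(0+)=a_k/k-a_1$, and then decreases strictly to $0$. This proves (b). □
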